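# A length–area proof of the Eroğlu–Rohde–Solomyak theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eroğlu, Rohde and Solomyak proved that a conjugacy between a rational map without parabolic cycles and an invertible self-similar system with finite overlap and bounded turning is quasisymmetric. We prove this with two elementary lemmas and one length–area estimate, using no theory of semi-hyperbolic maps. The same estimate gives the quasiconformal extension in the quadratic case. We also show that their extension statement needs a topological hypothesis, and we determine exactly when it holds.

## 1. Results

Let $f_1,\dots,f_m$, $m\ge2$, be similarities of $\mathbb C$, of either orientation, with common ratio $r<1$. Let $A=\bigcup A_i$ be their attractor, where $A_i=f_i(A)$. Assume that:

- $A$ is connected;
- the overlap set $\mathcal O=\bigcup_{i\ne j}A_i\cap A_j$ is finite;
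- there is a continuous $q:A\to A$ with $q|_{A_i}=f_i^{-1}$.

The set $A$ has *bounded turning* if, for some $L$, any $x,y\in A$ lie in a continuum in $A$ of diameter at most $L|x-y|$. If $p$ is a rational map with Julia set $J$, a *conjugacy* is a homeomorphism $\varphi:J\to A$ with $\varphi\circ p=q\circ\varphi$.

**Theorem A** ([ERS, Theorem 3.1]). *If $A$ has bounded turning and $p$ has no parabolic cycles, then every conjugacy is quasisymmetric.*

The main application is to the system $\{\lambda z,\lambda z+1\}$. After an affine change of coordinate,
$$A=\Big\{\sum_{k\ge0}\pm\lambda^k\Big\},\qquad f_\pm(z)=\pm(1-\lambda z),\qquad A_\pm=\pm1+\lambda A .$$
Call $\lambda$ a *p.c.f. dendrite parameter* if $A_+\cap A_-=\{0\}$ and $0$ is strictly preperiodic under $q$. Then $A$ is a dendrite [BK], and $(A,q)$ is conjugate to some $p_c(z)=z^2+c$ on its Julia set [Ka]. The *arms* at $x\in A$ are the components of $A\setminus\{x\}$. A *branch point* has at least three arms.

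Theorem 1.1 of [ERS] says that this conjugacy is quasisymmetric and extends quasiconformally to the sphere. Its correct form is the following pair of theorems.

**Theorem B.** *For a p.c.f. dendrite parameter, every conjugacy with a quadratic polynomial is quasisymmetric. It extends to a quasiconformal homeomorphism of the sphere whenever it extends to an orientation-preserving homeomorphism.*

**Theorem C.** *(a) For a p.c.f. dendrite parameter, if $q(0)$ is not a branch point, then $c$ and $\varphi$ can be chosen so that $\varphi$ extends quasiconformally. If $q(0)$ is a branch point, no conjugacy with a quadratic polynomial extends even to a homeomorphism of the sphere.*

*(b) There are p.c.f. dendrite parameters for which $q(0)$ is a branch point.*

So the unconditional extension clause of [ERS, Theorem 1.1] is false, and we prove it in every case where it is true. Part (b) also answers negatively the question in [ERS, §5.3] of whether $q(0)$ is always an endpoint.

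### Previous proofs

The proof in [ERS] obtains critical non-recurrence from Bandt–Rao [BR]. It then imports pullback estimates and bounded turning for semi-hyperbolic Julia sets from [CJY], [PR] and [Mih]. For the extension it quotes results on John domains [NV], [GNV], without checking that $\varphi$ respects the planar embeddings.

Haïssinsky and Pilgrim [HP2] deduce quasisymmetry in the quadratic case from their theory of coarse expanding conformal systems [HP1]. They also rely on [BR] and on semi-hyperbolicity, and they do not obtain the extension. These are the two proofs recorded in the recent survey [Si].

General quasisymmetry criteria based on cells are developed in [BF] and [BHM]. Ioannidis and Vellis [IV] use Whitney decompositions to extend quasisymmetric maps between bounded turning planar trees that preserve the cyclic order of arms.

### What is new

We pull back domains whose intersection with $J$ is *connected*. This property survives pullback, so the degree of a pullback can be read off in $A$ by counting cells. Length–area then gives quasisymmetry directly.

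This removes non-recurrence, Mañé's theorem, the results of [BR], [CJY], [PR] and [Mih], and even Koebe's distortion theorem. Apart from plane topology and the basic properties of Julia sets, Theorem A uses two textbook facts.

**(F1)** If $p$ has no parabolic cycle, no orbit in the Fatou set accumulates on $J$. Indeed, by the classification of Fatou components and the absence of wandering domains [M1, §16], the orbit converges to an attracting cycle or stays in a compact part of a cycle of rotation domains.

**(F2)** A homeomorphism $h$ between connected plane sets is quasisymmetric if, for some $H$, the inequality $|x-a|\le|x-b|$ implies $|h(x)-h(a)|\le H|h(x)-h(b)|$. Inverses of quasisymmetric maps are quasisymmetric. (Tukia–Väisälä; see [He, Chapter 10].)

Section 2 is the whole proof of Theorem A. Section 3 proves Theorem B without John domains or removability theorems. Sections 4 and 5 prove Theorem C and are not needed for A or B.

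The idea of iterating from a small scale to a definite scale is Sullivan's "conformal elevator", which [ERS] and [HP1] also use.

## 2. Proof of Theorem A

We write $D(z,t)$ for an open disc. Let $f$ be holomorphic on an open set $W$, and let $C_t$ be the circle of radius $t$ about a fixed point. If $\int_{C_t\cap W}|f'|\,|dz|\ge\ell$ for $\rho<t<R$, then Cauchy–Schwarz and integration in $t$ give the length–area inequality
$$\ell^2\log(R/\rho)\le2\pi\iint_W|f'|^2. \tag{LA}$$

We also use repeatedly that a connected set covered by finitely many sets has diameter at most the sum of their diameters.

### Counting cells

Scale so that $\operatorname{diam}A=1$. For a word $w$ of length $n$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$, and call $A_w=f_w(A)$ an *$n$-cell*. On it, $q^n=f_w^{-1}$ is a similarity of ratio $r^{-n}$.

**Lemma 1.** *There is $N$ such that every subset of $A$ of diameter at most $r^n$ meets at most $N$ $n$-cells. For connected $S\subset A$,*
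$$\operatorname{diam}q^n(S)\le Nr^{-n}\operatorname{diam}S, \tag{1}$$
$$\operatorname{diam}S\le Nr^n\operatorname{diam}q^n(S)\quad\text{if }\operatorname{diam}q^n(S)<\tfrac1{2N}. \tag{2}$$

*Proof.* We verify a separation condition of the kind introduced by Bandt and Graf [BG]. For distinct words $u,v$ of length $n$, we claim that
$$d:=\max_{z\in A}|f_u(z)-f_v(z)|\ge\frac{r^n}{2L\,\#\mathcal O}.$$
Cancelling a common prefix, assume $u_1\ne v_1$. For each $z\in A$, a continuum in $A$ of diameter at most $Ld$ joins $f_u(z)\in A_{u_1}$ to $f_v(z)\in A_{v_1}$. It meets $\mathcal O$, because the sets $A_i\setminus\mathcal O$ form a partition of $A\setminus\mathcal O$ into relatively closed sets. So the connected set $A_u$, of diameter $r^n$, is covered by $\#\mathcal O$ closed discs of radius $Ld$. This proves the claim.

Let $x\in S$ and $\operatorname{diam}S\le r^n$. For each $n$-cell $A_w$ meeting $S$, the map $r^{-n}(f_w-x)$ embeds $A$ isometrically in $\overline D(0,2)$. Such embeddings form a compact family, and ours are uniformly separated by the claim. This bounds their number by some $N$.

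If $S$ is also connected, summing over the sets $S\cap A_w$, or over their images, gives both inequalities. Finally suppose $\operatorname{diam}S>r^n$. Then (1) is trivial. Also $\overline S$ contains a continuum with diameter in $[r^n/2,r^n]$, whose image has diameter at least $1/(2N)$. So (2) is vacuous. ∎

### Pulling back discs

Since $J$ embeds in the plane, it is not the sphere. After a Möbius conjugation, $\infty\notin J$, and we use the Euclidean metric on $J$. Let $P$ be the closure of the forward orbits of $\infty$ and of the critical points outside $J$, including these points themselves. Then $p(P)\subset P$, and $P\cap J=\emptyset$ by (F1).

An *$\varepsilon$-disc* is a simply connected domain $V\subset\mathbb C\setminus P$ of area at most $1$ such that $V\cap J$ is nonempty and connected, and $\operatorname{diam}\varphi(V\cap J)<\varepsilon$.

Every $y\in J$ lies in an $\varepsilon$-disc. To see this, take a small round disc $D$ about $y$, and let $U$ be the component of $D\cap J$ containing $y$. By bounded turning, $A$ is locally connected, and hence so is $J$. Thus the components of $D\cap J$ are open in $J$. Each accumulates on $\partial D$, since $J$ is connected. So $(\widehat{\mathbb C}\setminus D)\cup(J\setminus U)$ is closed and connected. Its complementary component $V\supset U$ is simply connected, and $V\cap J=U$.

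By compactness there is $\delta(\varepsilon)>0$ such that each disc $D(y,\delta(\varepsilon))$, $y\in J$, lies in an $\varepsilon$-disc.

Fix $\varepsilon_0\le1/(2N)$ so small that the $\varphi$-images of distinct critical points in $J$ are more than $N\varepsilon_0$ apart.

**Lemma 2.** *Let $V$ be an $\varepsilon$-disc with $\varepsilon\le\varepsilon_0$, and let $W$ be a component of $p^{-n}(V)$. Then:*

1. *$W\cap J$ is connected, and $\operatorname{diam}\varphi(W\cap J)\le N\varepsilon r^n$;*
2. *the proper map $g=p^n:W\to V$ has degree at most $N$;*
3. *$W$ is a simply connected subdomain of $\mathbb C$.*

*Proof.* 1. As $V\cap P=\emptyset$, the finite set $Z$ of critical values of $g$ lies in $U=V\cap J$. Let $G$ be any domain with $U\subset G\subset V$. It contains a Jordan disc containing $Z$, so $\pi_1(G\setminus Z)\to\pi_1(V\setminus Z)$ is onto. The connected covering defined by $g$ over $V\setminus Z$ therefore stays connected over $G\setminus Z$. Hence $g^{-1}(G)$ is connected.

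Since $g$ is a closed map and $U$ is connected, every neighbourhood of $g^{-1}(U)=W\cap J$ contains such a set $g^{-1}(G)$. So $W\cap J$ is connected. Now apply (2) to $\varphi(W\cap J)$, which $q^n$ maps into $\varphi(U)$.

2\. The $g$-preimages of a point of $U\setminus Z$ all lie in $W\cap J$. The set $\varphi(W\cap J)$ meets at most $N$ $n$-cells, and $q^n$ is injective on each.

3\. For $0\le j<n$, the domain $p^j(W)$ misses $P$. By part 1 and the choice of $\varepsilon_0$, it contains at most one critical point of $p$. A connected finite cover of a disc, branched over at most one point, is a disc. Apply this successively to $p^{n-1}(W),\dots,W$. ∎

### The estimate

Put $h=\varphi^{-1}$ and $\delta_0=\delta(\varepsilon_0)$. Choose $\tau>0$ so that $h$ maps sets of diameter at most $NL\tau$ to sets of diameter less than $\delta_0/2$. Set
$$\varepsilon_1=\min(\varepsilon_0,\ r\tau/N),\qquad \delta=\min(\delta(\varepsilon_1),\ \delta_0/2).$$

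Let $x,a,b\in A$ with $0<|x-a|\le|x-b|$. Put $R=|h(x)-h(a)|$ and $\rho=|h(x)-h(b)|$. By (F2) it suffices to bound $R/\rho$, and we may assume $\rho<R$. If $|x-b|>\tau$, then $\rho$ is bounded below by compactness, and we are done. Otherwise choose $n\ge0$ with
$$\tau r^{n+1}<|x-b|\le\tau r^n .$$

Join $x$ to $a$ by a continuum $K\subset A$ of diameter at most $L\tau r^n$. By (1), $p^n(h(K))=h(q^n(K))$ has diameter less than $\delta_0/2$. Take an $\varepsilon_0$-disc $V\supset D(p^n(h(x)),\delta_0)$, and let $W$ be the component of $p^{-n}(V)$ containing $h(K)$. We claim that the circles $C_t$ about $h(x)$ satisfy
$$\int_{C_t\cap W}|(p^n)'|\,|dz|\ge\delta\qquad(\rho<t<R).$$

Suppose this fails for some $t$. Since $t<R$, the circle meets $h(K)$ at a point $y$. Follow the circle from $y$. While we remain in $W$, the image under $p^n$ stays in a fixed compact subset of $D(p^n(y),\delta)\subset V$. As $p^n(\partial W)\subset\partial V$, we never leave $W$. Thus $p^n(C_t)\subset D(p^n(y),\delta)$, and this disc lies in an $\varepsilon_1$-disc $V'$.

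So $C_t$ lies in a component $W'$ of $p^{-n}(V')$. Being simply connected, $W'$ contains the inside of $C_t$, and hence both $h(x)$ and $h(b)$. Lemma 2 gives $|x-b|\le N\varepsilon_1r^n\le\tau r^{n+1}$, a contradiction.

The claim, (LA) and the degree bound now give
$$\delta^2\log(R/\rho)\le2\pi\iint_W|(p^n)'|^2\le2\pi N\operatorname{area}(V)\le2\pi N .$$
This proves Theorem A. ∎

## 3. Proof of Theorem B

### Quasisymmetry

Bounded turning follows from the rescaling idea of [ERS, §2]; here is the full argument.

The orbit of $0$ never returns to $0$. So $0$ has a unique address $uwww\ldots$ for $\{f_+,f_-\}$ beginning with $+$. Take $u$ nonempty and $w$ of minimal length. The similarity $f_uf_wf_u^{-1}$ fixes $0$, so it is multiplication by some $\kappa$ with $|\kappa|<1$. By uniqueness of the address, each $\kappa^jA_u=A_{uw^j}$ is a neighbourhood of $0$ in $A_+$. Put $E=A_u\cup(-A_u)$. The continua $\kappa^jE$ are nested neighbourhoods of $0$ in $A$ that shrink to $0$.

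By compactness, there is $d_0>0$ such that $|x-y|\ge d_0$ whenever $x\in A_+$ and $y\in A_-$ are not both in $\kappa E$.

Now let $x\ne y$ in $A$. Rescaling the smallest cell containing both, assume $x\in A_+$ and $y\in A_-$. If they are not both in $E$, join them by $A$. Otherwise take the largest $j$ with $x,y\in\kappa^jE$. Then $|x-y|\ge|\kappa|^jd_0$, and we join them by $\kappa^jE$. So $A$ has bounded turning.

The Julia set $J$ is a dendrite, so its complement is the basin of $\infty$ and there is no parabolic cycle. Theorem A shows that $\varphi$ is $\eta$-quasisymmetric for some $\eta$. (Here $P=\{\infty\}$, so (F1) is not needed.)

### Extension

We use the Beurling–Ahlfors extension, the quasi-invariance of modulus, and the metric definition of quasiconformality; see [LV]. Scale again so that $\operatorname{diam}A=1$.

Let $\psi_J,\psi_A$ be Riemann maps from $\mathbb D$ onto the complements of $J$ and $A$, sending $0$ to $\infty$, with $\psi_J(z^2)=p_c(\psi_J(z))$. They extend continuously to $\overline{\mathbb D}$. An orientation-preserving extension of $\varphi$ to the sphere acts on prime ends. It therefore gives an orientation-preserving circle homeomorphism $k$ with
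$$\gamma:=\varphi\circ\psi_J=\psi_A\circ k\quad\text{on }\partial\mathbb D. \tag{3}$$
From now on we use only (3). Note that $\gamma(z^2)=q(\gamma(z))$.

**Step 1: sizes of arcs.** Give the circle length $1$. Choose an integer $M$ so that $\gamma$ maps arcs of length at most $2/M$ to sets of diameter less than $1/(2N)$. If an arc $I$ has length in $[2^{-n},2^{1-n}]$, then
$$r^n/N\le\operatorname{diam}\gamma(I)\le Mr^n. \tag{4}$$
The lower bound follows from (1), since $q^n(\gamma(I))=A$. For the upper bound, cut $I$ into $M$ equal arcs and apply (2).

**Step 2: $k$ is quasisymmetric.** Let $I,I'$ be adjacent arcs of equal length in $[2^{-n},2^{1-n}]$, with common endpoint $\zeta$. Let $\rho,R$ be the distances from $k(\zeta)$ to the other endpoints of $k(I),k(I')$. By symmetry and compactness, it suffices to bound $R/\rho$ when the arcs are short and $\rho<R<1$.

For $\rho<t<R$, let $C_t$ be the circle about $k(\zeta)$, and let $\Gamma=\psi_A(C_t\cap\overline{\mathbb D})$. This crosscut has an endpoint in $\gamma(I')$. It cuts off from $\infty$ a domain whose closure contains $\gamma(I)$.

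Join the endpoints of $\Gamma$ by a continuum $K\subset A$ of diameter at most $L\operatorname{diam}\Gamma$. Janiszewski's theorem says that if two compact sets have connected intersection and neither separates two given points, then their union does not either. Applied to $A$ and $\Gamma\cup K$, it shows that $\Gamma\cup K$ separates the cut-off domain from $\infty$. Hence
$$r^n/N\le\operatorname{diam}\gamma(I)\le(L+1)\operatorname{diam}\Gamma .$$

By (4), $\Gamma$ starts within $Mr^n$ of $\gamma(\zeta)$. So it has length at least $r^n/(N(L+1))$ inside $\Delta=D(\gamma(\zeta),(M+1)r^n)$. Applying (LA) to $\psi_A$ on $\mathbb D\cap\psi_A^{-1}(\Delta)$ gives
$$\log(R/\rho)\le2\pi^2N^2(L+1)^2(M+1)^2 .$$

**Step 3: gluing.** Extend $k$ to a $Q$-quasiconformal map of $\mathbb D$ fixing $0$. By (3), the formula $\Phi\circ\psi_J=\psi_A\circ k$ on $\overline{\mathbb D}$ defines a homeomorphism $\Phi$ of the sphere. It extends $\varphi$, fixes $\infty$, and is $Q$-quasiconformal off $J$. It remains to bound its linear dilatation at points $x\in J$. This is a case of a theorem of Väisälä [V], which we prove directly.

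Let $|y-x|=d$ be small, and put
$$R=|\Phi(y)-\Phi(x)|,\qquad \rho=\max\{|\varphi(z)-\varphi(x)|:z\in J,\ |z-x|\le2d\}.$$
We claim that $R\le C\rho$, where $C=\exp(4\pi^2Q/\log2)$.

Assume $R>\rho$. The connected set $F=\{z:|\Phi(z)-\Phi(x)|\ge R\}$ contains $y$ and $\infty$. So each circle about $x$ with radius in $(d,2d)$ contains an open arc outside $J$ joining $F$ to $J$. These arcs have modulus at least $\log2/(2\pi)$. Their images cross an annulus with radii $\rho$ and $R$, so have modulus at most $2\pi/\log(R/\rho)$. This proves the claim. The same argument applies to $\Phi^{-1}$.

Now let $|y-x|=|y'-x|=d$ be small. The claims for $\Phi$ and $\Phi^{-1}$ give $z,z'\in J$ with
$$|z-x|\le2d,\qquad |\Phi(y)-\Phi(x)|\le C|\varphi(z)-\varphi(x)|,$$
$$d\le C|z'-x|,\qquad |\varphi(z')-\varphi(x)|\le2|\Phi(y')-\Phi(x)|.$$
Since $|z-x|\le2C|z'-x|$, quasisymmetry gives
$$|\Phi(y)-\Phi(x)|\le2C\eta(2C)\,|\Phi(y')-\Phi(x)| .$$
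So $\Phi$ is quasiconformal. ∎

## 4. Proof of Theorem C(a)

We use the standard description of a planar dendrite. The arms at a point are cyclically ordered, and the boundary values of the Riemann map walk once round the dendrite, visiting each point once for each arm.

**Suppose $q(0)$ has $\nu\ge3$ arms and some conjugacy extends to the sphere.** The periodic point on which the orbit of $0$ lands also has $\nu$ arms. For a quadratic polynomial, $\nu$ is finite and the first return map permutes these arms transitively [M2, §2].

Hence multiplication by $\kappa$ (from Section 3) rotates the $2\nu$ arms at $0$, and those in $A_+$ form one orbit. So we can number the arms in cyclic order with $0,2,4,\dots$ in $A_+$. Since $q|_{A_+}$ is an orientation-preserving similarity, the image of arm $2$ immediately follows that of arm $0$.

On the other hand, $q$ extends to an orientation-preserving double cover branched at $0$. So the images of arms $0,1,\dots,\nu-1$ are distinct and in cyclic order. This contradicts $\nu\ge3$.

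**Suppose $q(0)$ has at most two arms.** We use the induced circle dynamics; compare [CW]. The arms at $0$ have cyclic order $(a,-a)$ or $(a,b,-a,-b)$, with $a,b\subset A_+$. As $\psi_A$ is odd, there is a half-circle $T$ on which $\psi_A$ walks round $A_+$. Then $q\circ\psi_A|_T$ walks round $A$ in the same direction. So it equals $\psi_A\circ g$, where $g$ wraps $T$ once round the circle. Setting $g(-z)=g(z)$ gives a double covering with $\psi_A\circ g=q\circ\psi_A$.

The arcs obtained by pulling back $\pm T$ under $g^n$ are mapped by $\psi_A$ into $(n+1)$-cells. Their lengths tend to $0$, since $\psi_A$ is constant on no arc. Hence $g(k(z))=k(z^2)$ for an orientation-preserving circle homeomorphism $k$.

Let $\pm\zeta$ be the endpoints of $k^{-1}(T)$. The point $q(0)$ is strictly preperiodic, and $\psi_A$ is at most two-to-one over its orbit. So $\zeta^2$ is strictly preperiodic under squaring. By Douady–Hubbard [DH], there is $c$ such that $0$ is strictly preperiodic under $p_c$ and $\psi_J(\zeta^2)=c$.

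The half-circles $k^{-1}(\pm T)$ give two halves of $J$ that meet only at $0$. Each is mapped homeomorphically onto $J$, and each sequence of signs is an itinerary of exactly one point; see [Ke]. Thus $J$ and $A$ are quotients of $\{+,-\}^{\mathbb N}$. The identifications agree, because both critical values have the itinerary of $\zeta^2$.

Matching itineraries gives a conjugacy $\varphi$. It satisfies (3), because $\psi_J(z)$ and $\psi_A(k(z))$ share the itinerary of $z$. By Section 3 it extends quasiconformally. ∎

## 5. Proof of Theorem C(b)

We perturb the parameter of [ERS, Figure 2], with its sign changed. The tools are Bandt's digit search [B] and rescaling near that parameter, as in [So].

### The parameters

Let $\sigma_k=-1$ if $3\mid k$, and $\sigma_k=1$ otherwise. Put $G=1/(1-z^3)$ and
$$B=1+\sum_{k\ge1}\sigma_kz^k=(1+z+z^2-2z^3)G .$$
Let $\omega\approx-0.366876-0.520259i$ be the indicated simple zero of $B$. Put
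$$\beta=1/\omega\approx-0.905268+1.283742i,\qquad s=1/(1-\omega).$$
Define
$$u=2z^2+2(z^4-z^3)G,\qquad v=2(z+z^2)G,$$
$$b_n=B-z^{6n-3}\big(2z^2+z^{3n}u+z^{6n+1}v\big).$$
Then $u(\omega)=2\omega^2-1$ and $v(\omega)=s-2$.

The coefficients of $b_n$ are $\pm1$. They begin $+++-$ and are eventually all $-1$. By Hurwitz's theorem, $b_n$ has a zero $\lambda=\lambda_n\to\omega$, and
$$B(\lambda)=\lambda^{6n-3}(2\omega^2+o(1)),\qquad \lambda-\omega=O(|\lambda|^{6n}). \tag{5}$$

**Proposition 3.** *For large $n$, $b_n$ is the only power series with coefficients in $\{-1,0,1\}$ and constant term $1$ that vanishes at $\lambda_n$.*

This implies C(b). If a point of $A_+\cap A_-$ has two expansions $\sum\pm\lambda^k$ beginning with $+$ and $-$, half their difference is $b_n$. So the expansions are $\pm b_n$, and $A_+\cap A_-=\{0\}$. The map $q$ shifts expansions up to sign, so the orbit of $0$ lands on the fixed point $-\alpha$, where $\alpha=1/(1-\lambda)$.

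Let $D_j$ be the cell whose expansions begin with $j$ plus signs and then a minus sign. These cells form a locally finite cover of $A\setminus\{\alpha\}$. As $b_n$ begins $+++-$, distinct cells $D_i,D_j$ meet exactly when $|i-j|=3$. So $\alpha$ has three arms, and hence so do $-\alpha$ and $q(0)$.

### A finite computation at $\omega$

For $j$ modulo $3$, let $\mathcal C_j$ be the set of Laurent series, with finitely many negative powers, whose $k$-th coefficient lies in $\{0,-1,-2\}$ for $k\equiv j$ and in $\{0,1,2\}$ otherwise. Thus $\mathcal C_j=z^j\mathcal C_0$. Let $V_j$ be the set of their values at $\omega$.

Say that $g\in\mathcal C_j$ has *type* $\pm\mathcal C_i$ if $e-g\in\pm\mathcal C_i$ for every $e\in\mathcal C_j$ agreeing with $g$ to sufficiently high order. The types below are read off from the periodic tails.

**Lemma 4.** *(i) The power series with coefficients in $\{0,1,2\}$ and nonzero constant term that vanish at $\omega$ are*
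$$(1+z)B=1+2z+2z^2G,\qquad (1+z^2)B=1+z+2z^2+2z^4G .$$

*(ii) Every series in $\mathcal C_0$ with value $v(\omega)$ has no negative powers. For the values and classes below, the table lists all the series.*

| Value, class | Series | Type |
|---|---|---|
| $2\omega^2$, $\mathcal C_0$ | $2z^2$ | $\mathcal C_0$ |
| | $z^2+2(z^5-z^6)G$ | $\mathcal C_2$ |
| $u(\omega)$, $\mathcal C_0$ | $u$ | $\mathcal C_1$ |
| | $z^{-1}+z$ and $-1+2z^2$ | $\mathcal C_0$ |
| | $-1+z^2+2(z^5-z^6)G$ and $z+2(z^2-z^3)G$ | $\mathcal C_2$ |
| $-2-2\omega$, $\mathcal C_0$ | $g_1=z^{-1}+2z^4G$ | $-\mathcal C_2$ |
| | $g_2=z^{-1}+z+2z^5G$ and $g_3=-1+2z^2G$ | $-\mathcal C_1$ |
| | $g_4=2(z^2-z^3+z^4)G$ | $-\mathcal C_0$ |
| $3$, $\mathcal C_1$ | $X=2(1-z^4)G$ | $\mathcal C_0$ |
| $3$, $\mathcal C_2$ | $z^{-3}+2z$ | $\mathcal C_2$ |
| | $z^{-3}+z+2(z^4-z^5)G$ | $\mathcal C_1$ |

*(iii) Put $\theta=(1+\omega)^2s$. In each row below, $t\notin V_j$. The last two columns are for the proof.*

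| $t$ | $j$ | $l$ | $\omega^lt\approx$ |
|---|---|---|---|
| $u(\omega)$ | 2 | 4 | $0.24+0.04i$ |
| $\omega v(\omega)$ | 0 | 3 | $0.15+0.17i$ |
| $\omega v(\omega)$ | 2 | 1 | $0.28-0.49i$ |
| $-2\omega^2(1+\omega^2)$ | 1 | 2 | $0.14+0.28i$ |
| $3$ | 0 | 3 | $0.75-0.21i$ |
| $2\omega+2\omega^2+\theta$ | 1 | 2 | $0.43-0.31i$ |
| $2\omega+2\omega^2+\theta$ | 2 | 4 | $0.06+0.21i$ |
| $2\omega^2+2\omega^3+\theta$ | 0 | 0 | $0.15+0.17i$ |
| $2\omega^4+\theta$ | 0 | 0 | $-0.33-0.66i$ |

*Proof.* Every sum $S=\sum_{k\ge0}d_k\omega^k$ with $d_k\in\{-1,0,1\}$ lies in the rectangle
$$\mathcal R=\{|\operatorname{Re}S|\le2.03,\ |\operatorname{Im}S|\le1.29\}.$$
To check this, add the absolute real and imaginary parts of the first fifteen powers; the rest contribute less than $0.004$. An expansion of $S$ is therefore an infinite path in $\mathcal R$ with steps $S\xrightarrow{d}\beta(S-d)$.

The following list gives all steps within $\mathcal R$ from each point that occurs in it. Negating a point negates its digits and successors. The identities follow from $2\omega^3=1+\omega+\omega^2$, and every omitted step misses $\mathcal R$ by more than $0.1$.

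- $2\xrightarrow{+}\beta\xrightarrow{-}2\omega-1\xrightarrow{-}2$.
- $2+\omega\xrightarrow{+}1+\beta\xrightarrow{0}2\omega-1$.
- $2+2\omega\xrightarrow{+}2+\beta\xrightarrow{+}2\omega-1$.
- $2\omega\xrightarrow{0}2$ and $2\omega\xrightarrow{-}2+\beta$.
- $1+2\omega\xrightarrow{+}2$ and $1+2\omega\xrightarrow{0}2+\beta$.
- $2+2\omega^2\xrightarrow{+}\beta+2\omega\xrightarrow{-}1+2\omega$.
- $1+2\omega^2\xrightarrow{+}2\omega$ and $1+2\omega^2\xrightarrow{0}\beta+2\omega$.
- $2\omega+\omega^2\xrightarrow{0}2+\omega$ and $2\omega+\omega^2\xrightarrow{-}1+2\omega^2$.
- $s\xrightarrow{+}s$ and $s\xrightarrow{0}-(1+2\omega)$.
- $\beta+\omega^2u(\omega)\xrightarrow{-}2\omega+\omega^2$.
- $\beta+\omega^2v(\omega)\xrightarrow{-}s-2\xrightarrow{-}s$.
- $\beta-2\omega^2-2\omega^3\xrightarrow{-}-(1+2\omega^2)$.
- $2\omega-1+3\omega^3\xrightarrow{-}2+3\omega^2\xrightarrow{+}\beta+3\omega\xrightarrow{-}2+2\omega$.
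- $\beta+3\omega^3\xrightarrow{0}\beta^2+3\omega^2\xrightarrow{-}2+2\omega^2$.

For (i), the series have coefficients $1-d_k$, where $(d_k)$ is one of the two paths from $s$ with $d_0\ne1$.

For (ii), let $e=\sum e_kz^k\in\mathcal C_0$ have value $t$. Put $d_k=e_k-\sigma_k$ and $S_k=\sum_{i\ge0}d_{k+i}\omega^i\in\mathcal R$. Let $T_k=2,\ \beta,\ 2\omega-1$ for $k\equiv0,1,2$ respectively. Then $S_k=T_k+\beta^kt$ for $k\le\operatorname{ord}e$.

For $k=\operatorname{ord}e$ we have $S_{k+1}=(T_{k+1}-\beta e_k)+\beta^{k+1}t$. The bracket is one of
$$2\beta,\quad 3\beta,\quad \beta^2,\quad \beta^2-\beta,\quad 2-\beta,\quad 2-2\beta,$$
and each of these is more than $0.87$ from $\mathcal R$. Consequently, for any $k$,
$$|\beta^kt|<0.87\ \Longrightarrow\ \operatorname{ord}e\ge k\ \text{ and }\ S_k=T_k+\beta^kt. \tag{6}$$

Apply (6) to
$$t=2\omega^2,\ u(\omega),\ v(\omega),\ -2-2\omega,\ 3\beta,\ 3\beta^2,\qquad k=0,\,-2,\,-2,\,-2,\,-4,\,-5,$$
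respectively. Each resulting $S_k$ is in the list. Reading off its paths, and multiplying by $z$ or $z^2$ in the last two cases, gives (ii).

For (iii), let $t'\in V_0$ with $|t'|<0.87$. By (6), the point $2+t'$ and one of its successors lie in $\mathcal R$. So $\operatorname{Re}t'\le0.03$ and $\operatorname{Im}(\beta t')\le0.01$. If $t\in V_j$, then $t'=\omega^lt\in V_0$. The last row violates the second inequality, and the other rows violate the first. ∎

### Proof of Proposition 3

By (6), no nonzero series in $\mathcal C_j$ vanishes at $\omega$. By compactness, $|e(z)|\ge\text{const}\cdot|z|^{\operatorname{ord}e}$ for all such series and all $z$ near $\omega$.

Hence if $e^{(n)}\in\mathcal C_j$ and $e^{(n)}(\lambda_n)\to t$, the orders are bounded below. A subsequence then converges coefficientwise to a series in $\mathcal C_j$ with value $t$. We argue by contradiction along such subsequences, and suppress $n$.

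**Step 1. For large $n$, no nonzero power series $F$ with coefficients in $\{0,1,2\}$ vanishes at $\lambda$.**

We may assume $F(0)\ne0$. Then $F$ tends to one of the series in Lemma 4(i). If the limit is $(1+z^2)B$, then $F-(1+z^2)B\in\mathcal C_1$. Dividing by $z^{6n-3}$ and using (5) gives $-2\omega^2(1+\omega^2)\in V_1$, contrary to (iii).

So $F=(1+z)B+z^{6n-1}e$ with $e\in\mathcal C_0$. From $F(\lambda)=b_n(\lambda)=0$ and $(1+z)u=z^2X$ we get
$$e(\lambda)=-2-2\lambda-\lambda^{3n}X(\lambda)-\lambda^{6n-3}(\theta+o(1)).$$
Thus $e$ tends to some $g_i$. We have the identities $g_i+2+2z=m_iB$, where
$$m_1=z^{-1}+1,\qquad m_2=z^{-1}+1+z-z^2,\qquad m_3=1+z,\qquad m_4=2 .$$
The series $f=z^{-3n}(g_i-e)$ lies in $\mathcal C_2,\mathcal C_1,\mathcal C_1,\mathcal C_0$ for $i=1,2,3,4$ respectively. By (5),
$$f(\lambda)=X(\lambda)+\lambda^{3n-3}\big(2\omega^2m_i(\omega)+\theta+o(1)\big)\to3 .$$
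Since $3\notin V_0$, we have $i\ne4$. So $f$ tends to one of the listed series $Y$ with value $3$. By (5), $X(\lambda)-Y(\lambda)=O(|\lambda|^{6n})$. Therefore the value of $z^{3-3n}(f-Y)$ at $\lambda$ tends to $2\omega^2m_i(\omega)+\theta$. The type of $Y$ now gives:

- for $i=1$, that $2\omega+2\omega^2+\theta\in V_1\cup V_2$;
- for $i=2$, where $m_2(\omega)=\omega^2$, that $2\omega^4+\theta\in V_0$;
- for $i=3$, that $2\omega^2+2\omega^3+\theta\in V_0$.

Each contradicts (iii).

**Step 2. Uniqueness.** Write a series as in the proposition in the form $B-z^{6n-3}e$. Then $e\in\mathcal C_0$ and
$$e(\lambda)=2\lambda^2+\lambda^{3n}u(\lambda)+\lambda^{6n+1}v(\lambda).$$
If the limit of $e$ has type $\mathcal C_2$, subtract it and divide by $z^{3n}$. By (5) this gives $u(\omega)\in V_2$, contrary to (iii). So $e=2z^2+z^{3n}e'$, with $e'\in\mathcal C_0$ and
$$e'(\lambda)=u(\lambda)+\lambda^{3n+1}v(\lambda).$$
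If the limit of $e'$ is not $u$, the same operation gives $\omega v(\omega)\in V_0\cup V_2$, again contrary to (iii). So $e'=u+z^{3n+1}e''$, with $e''\in\mathcal C_0$ and $e''(\lambda)=v(\lambda)$.

By (ii), $e''$ has no negative powers for large $n$. Then $v-e''$ has coefficients in $\{0,1,2\}$ and vanishes at $\lambda$. By Step 1 it is zero, so our series is $b_n$. ∎
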